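# Logarithmic-time gates and a sharp speed limit for a two-atom motional qubit-oscillator module

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative and center-of-mass motion of two atoms in an optical tweezer form a qubit and an oscillator that couple only through the anharmonicity of the trap. The known entangling gates take a time proportional to $1/\epsilon$ or $1/\epsilon^2$, where $\epsilon$ is the ratio of the oscillator length to the beam waist. We prove that, at fixed high accuracy and as $\epsilon\to0$, the shortest controlled displacement lasts $\frac{2}{3\kappa}\ln(1/\epsilon)+O(1)$, where $\kappa$ is the largest expansion rate that the laser power allows. No entangling gate has a smaller leading term, and every qubit-oscillator unitary needs at most four times this term. We also use the oscillator as a frequency reference inside each trap. For the parameters and noise level of the original proposal, this improves the one-second sensitivity to the magnetic dipolar interaction from 10 Hz to below 0.05 Hz.

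---

The motion of atoms in optical tweezers can now be reconstructed [2], squeezed [3], entangled [4], and prepared in cat states [5], and optimal control of single-atom motion has been studied numerically [6]. Hwang *et al.* [1] proposed a complete qubit-oscillator module in the motion of two atoms. The contact interaction defines a qubit in the relative motion, the center of mass (COM) is the oscillator, and resonant modulation of a painted potential drives the gates. To our knowledge their gates remain the best available for this system. The entangling gates are slow, however, because the COM decouples in every harmonic trap [7]. At $\epsilon=0.041$, a controlled displacement by $|\alpha|=3$ takes 5.1 ms with infidelity 0.17, and controlled squeezing by $|\xi|=1$ takes 13 ms. Their dipolar sensing protocol is limited by trap noise to dark times of about 0.6 ms.

In this Letter, we determine how fast the module can operate as $\epsilon\to0$, and we remove the leading noise from its sensing protocol. Several ingredients are known. Squeezing amplifies small displacements [8]. Expansion followed by recompression or by a cubic pulse has been developed for levitated particles [9–11]. Semiclassical wave packets remain accurate up to a logarithmic time [12], and they have been used to bound control times [13]. Resonant control of a nondegenerate ladder is also well understood [14]. Our new step is to enlarge the *qubit* inside the relative ladder, so that one weak cubic pulse acts as an entire controlled gate. This yields an upper bound that matches a lower bound valid for all pulse shapes.

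*Setup.—* We use the one-dimensional model of Ref. [1], with the transverse motion frozen and a Gaussian beam profile along $x$. Set $\hbar=m=\omega_x=1$, so that the waist is $W=1/\epsilon$. Write $R=(x_1+x_2)/\sqrt2$, $r=(x_1-x_2)/\sqrt2$, and $\rho^2=R^2+r^2$. On wave functions even in $r$,

$$H(t)=-\tfrac12\nabla^2+g\,\delta(r)+V(x_1,t)+V(x_2,t),\tag{1}$$

$$V(x,t)=-\frac1{4\epsilon^2}\sum_j d_j(t)\,e^{-2(\epsilon x-\zeta_j)^2},\qquad d_j\ge0,\quad \sum_jd_j\le d.\tag{2}$$

The interaction strength $g>0$ is fixed. Each $d_j$ is a time-averaged depth in units of $V_0=1/4\epsilon^2$, and $d>1$ is a fixed power budget. The five-position trap of Ref. [1] uses $d\approx11.9$. A *schedule* is any piecewise continuous choice of $d_j(t)$ and $\zeta_j(t)$, with any number of positions. Its propagator is $U$. We drop global phases, and $C$ denotes constants independent of $\epsilon$.

One position contributes a curvature $d_j(1-4X^2)e^{-2X^2}$, where $X=\epsilon x-\zeta_j$. This lies between $-2e^{-3/2}d_j$ and $d_j$. Every schedule therefore obeys

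$$-\kappa^2\le V''\le d<3\kappa^2,\qquad |V'''|\le C\epsilon,\qquad \kappa\equiv(2e^{-3/2}d)^{1/2}.\tag{3}$$

*Qubit-oscillator system.—* The idle Hamiltonian is $H_0=a^\dagger a+h$, with $h=-\frac12\partial_r^2+\frac12r^2+g\delta(r)$. The two lowest even eigenstates of $h$ are $|{\uparrow}\rangle$ and $|{\downarrow}\rangle$. The controlled displacement, rotation, and squeezing gates are

$$\mathrm{CD}=e^{(\alpha a^\dagger-\alpha^*a)\sigma_\phi},\qquad \mathrm{CR}=e^{i\gamma a^\dagger a\,\sigma_\phi},\qquad \mathrm{CS}=e^{\frac12(\xi^*a^2-\xi a^{\dagger2})\sigma_\phi}.$$

Let $\mathcal H_N$ be the qubit space tensored with the Fock states $n\le N$. Fix a target $\mathcal U$, a cutoff $N$, and an infidelity $\mu>0$. Define $T_*$ as the infimum of the durations of schedules with

$$|\langle\psi|\mathcal U^\dagger U|\psi\rangle|^2\ge1-\mu\quad\text{for all normalized }\psi\in\mathcal H_N .$$

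Leakage thus counts as error. We work in the laboratory frame, since free evolution only shifts the phase reference of later pulses. Put

$$T_\epsilon=\frac{2}{3\kappa}\ln\frac1\epsilon .\tag{4}$$

**Theorem 1.** Suppose $\mathcal U$ maps a product state in $\mathcal H_N$ to a state whose largest Schmidt weight is $\Lambda<1-\mu$. Then $T_*\ge T_\epsilon-C$.

**Theorem 2.** For all sufficiently small $\epsilon$, $T_*\le nT_\epsilon+C$. Here $n=1$ for CD, $n=3$ for CR and CS, and $n=4$ for any unitary on the qubit and oscillator. The schedules use only the positions $\zeta=0,\frac12,\pm\frac{\sqrt3}2$. They keep their accuracy when $V$ is multiplied by $1+\eta(t)$ with $|\eta(t)|\le c\,\epsilon^{2/3}$, for some $c>0$.

The constants depend on $\mathcal U,N,\mu,g$, and $d$. The state $\mathrm{CD}|{\uparrow}\rangle|0\rangle$ has $\Lambda=(1+e^{-2|\alpha|^2})/2$. For any $\mu<1-\Lambda$, the two theorems give

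$$T_*(\mathrm{CD})=\frac{2}{3\kappa}\ln\frac1\epsilon+O(1).\tag{5}$$

| Gate | Duration in Ref. [1] | Upper bound | Lower bound |
|---|---|---|---|
| CD | $\propto\epsilon^{-1}$ | $T_\epsilon+C$ | $T_\epsilon-C$ |
| CR, CS | $\propto\epsilon^{-2}$ | $3T_\epsilon+C$ | $T_\epsilon-C$ |
| Any entangling unitary | Sequence of native gates | $4T_\epsilon+C$ | $T_\epsilon-C$ |

The noise tolerance also scales better. A resonant gate of duration $T$ dephases once $\eta T\sim1$, which for the gates of Ref. [1] means $\eta\sim\epsilon$ or $\epsilon^2$.

*Speed limit.—* A pair of size $s$ feels a cubic coupling of order $\epsilon s^3$. To become entangled quickly, it must grow to $s\sim\epsilon^{-1/3}$ and shrink again, each at a rate of at most $\kappa$. We make this precise by comparison with

$$H_h(t)=-\tfrac12\nabla^2+g\delta(r)+\tfrac12k(t)\rho^2-F(t)R .\tag{6}$$

Its propagator $U_h$ is the product of a COM unitary and a relative unitary. Lemmas 1–3 are proved in the End Matter.

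**Lemma 1.** Let $-\kappa^2\le k\le3\kappa^2$ and let $F$ be bounded. Suppose $H=H_h+\mathcal V$, where $|\mathcal V|\le C\epsilon^{1/3}\rho$ for $\rho\le\epsilon^{-1/3}$. Then every state $\psi$ of finite mean energy under $H_0$ satisfies

$$\|(U(t)-U_h(t))\psi\|\le C_\psi\,\epsilon^{1/3}e^{\kappa t}.$$

The constant is uniform over such $k(t)$.

*Proof of Theorem 1.* Take any schedule of duration $T$. Let $x_c(t)$ solve $\ddot x_c=-V'(x_c,t)$, starting at rest at the origin. Moving to the frame of $x_c$ is a phase-space displacement of the COM alone. In this frame $H=H_h+\mathcal V$ with $F=0$ and $k=V''(x_c,t)$. Equation (3) gives $|\mathcal V|\le C\epsilon\rho^3$, so Lemma 1 applies. The product input $\psi$ is therefore within $C\epsilon^{1/3}e^{\kappa T/2}$ of a product state at time $T/2$.

Now evolve the target $\mathcal U\psi$ backward from $T$ to $T/2$, using the classical trajectory that ends at rest at the origin. Up to an error of the same form, this evolution is a product unitary, which preserves Schmidt weights. A product state has overlap at most $\sqrt\Lambda$ with the resulting state. Hence

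$$\sqrt{1-\mu}\le|\langle\psi|\mathcal U^\dagger U|\psi\rangle|\le\sqrt\Lambda+C\epsilon^{1/3}e^{\kappa T/2}.$$

Solving for $T$ proves the theorem. If $\mathcal U\psi$ has infinite energy, first replace it by a finite-energy state at a distance much smaller than $\sqrt{1-\mu}-\sqrt\Lambda$. ∎

*Quantum gate generation.—* Call a unitary on the full two-atom space an *$n$-kick gate* if it has the following property. For every finite list of states and every tolerance, there are $C$ and $c>0$ such that, for all small $\epsilon$, some schedule of duration at most $nT_\epsilon+C$ reproduces it on that list. The schedule must use the four positions of Theorem 2 and work, up to a common phase, for all $|\eta(t)|\le c\,\epsilon^{2/3}$.

Denote this class by $\mathcal G_n$. Norm errors add under composition, so $\mathcal G_m\mathcal G_n\subset\mathcal G_{m+n}$. Each class is closed under strong limits, and membership can be checked on a dense set of states.

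**Lemma 2.** Let $G$ be any Gaussian unitary of the COM, including displacements, and let $B$ be any unitary of the relative motion. Then $G\otimes B\in\mathcal G_0$.

Only a harmonic trap is needed for this. The contact interaction gives every step of the relative ladder its own frequency, distinct from the COM resonance.

**Lemma 3.** For every $\theta>0$, $K_\theta=\exp[-i\theta(R^3/3+Rr^2)]\in\mathcal G_1$.

The kick $K_\theta$ comes from expanding the pair in an inverted trap, reversing its expansion with a slightly asymmetric trap, and letting it contract. The next lemma turns it into a controlled gate.

**Lemma 4.** For every COM quadrature $R_\vartheta$ and every self-adjoint operator $A$ of the relative motion, $e^{-iR_\vartheta A}\in\mathcal G_1$.

*Proof.* By Lemma 2 we may rotate $R_\vartheta$ to $R$. By strong closure we may take $A$ of finite rank. It then suffices to treat inputs $\psi(R)|j\rangle$, where $\psi$ is a Schwartz function and the $|j\rangle$ are finitely many orthonormal eigenvectors of $A$, with eigenvalues $a_j$.

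Choose $b$ with all $a_j+b>0$. For small $\theta$ and $w$, choose orthonormal even functions $u_j(r)$ supported where $|\theta r^2-a_j-b|\le w$. Let $B$ be a unitary with $B|j\rangle=u_j$. Then

$$\big\|\big(e^{ibR}B^\dagger K_\theta B-e^{-ia_jR}\big)\psi|j\rangle\big\|\le\tfrac{\theta}{3}\|R^3\psi\|+w\|R\psi\| .\tag{7}$$

The first operator is in $\mathcal G_1$, and the right side can be made arbitrarily small. ∎

Physically, $B$ stores the qubit in the distance between the atoms. Because that distance is large, the wanted term $Rr^2$ dominates the unwanted term $R^3$.

*Proof of Theorem 2.* For CD, apply Lemma 4 with $A=\sqrt2|\alpha|\sigma_\phi$.

For a general $\mathcal U$, we move the oscillator state into the unused relative levels. Identify the relative Hilbert space with a qubit tensored with an auxiliary mode $(q,p)$. Choose the identification so that each physical qubit state $|\sigma\rangle$ becomes $|\sigma\rangle\chi(q)$, where $\chi$ is a narrow, normalized, even function. With $P$ the COM momentum, define

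$$\mathcal T=e^{iPq}e^{-iRp}.$$

This is the continuous-variable form of the two-gate state transfer [15]. Lemma 4 gives $\mathcal T,\mathcal T^\dagger\in\mathcal G_2$. Since $(\mathcal T\Psi)(R,q)=\Psi(R+q,-R)$,

$$\mathcal T:\ \psi_\sigma(R)\chi(q)\longmapsto\chi(R)\,\psi_\sigma(q+R).\tag{8}$$

As $\chi$ narrows, the norm distance between this state and $\chi(R)\psi_\sigma(q)$ tends to zero, because translations are continuous in $L^2$.

Let $\mathcal U'$ be $\mathcal U$ with the auxiliary mode in place of the COM. It acts on the relative motion alone, so $\mathcal U'\in\mathcal G_0$. Apply Eq. (8) to a basis of $\mathcal H_N$ and to its image under $\mathcal U$. It follows that $\mathcal T^\dagger\mathcal U'\mathcal T\in\mathcal G_4$ approximates $\mathcal U$ on $\mathcal H_N$ as closely as desired.

For CR and CS, the two middle kicks merge. Suppose $\tilde q\equiv\mathcal U'^\dagger q\,\mathcal U'$ equals $a_\pm q+bp$ on the two eigenspaces of $\sigma_\phi$, with the same $b$ on both. Then $[\tilde q,q]=-ib$, so

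$$e^{-iPq}\,\mathcal U'e^{iPq}=\mathcal U'\,e^{-iP(\tilde q-q)}\,e^{-ibP^2/2}\in\mathcal G_1 ,$$

and three kicks suffice. For CS, conjugation by a COM rotation makes $\xi$ real, which gives $b=0$. For CR, splitting off a COM rotation by $\pi/2$ leaves rotations by $\pi/2\pm\gamma$. Both have $b=-\cos\gamma$. ∎

*Sensing application.—* The dipolar interaction lowers the qubit splitting $\Delta_0$ by $\nu$, with $|\nu|\le2\pi\times119$ Hz in the trap of Ref. [1]. We adopt the assumptions of that work:

- The gates and qubit readout are ideal, and the dark evolution is harmonic.
- There are $N_a=400$ traps with $\omega_x=2\pi\times140$ kHz.
- Each trap has an independent static intensity error $\eta$ in each shot, Gaussian with standard deviation $\sigma=0.002$.

For $M$ shots and dark time $t_d$, their Ramsey protocol has

$$\Delta^2\nu\simeq \frac{e^{\sigma^2\omega_x^2t_d^2}}{N_aMt_d^2}.$$

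With $M=5$ shots per second, the optimum is $\Delta\nu/2\pi\approx10$ Hz at $t_d=0.57$ ms.

The COM feels the same intensity error as the qubit but feels no interatomic force. We therefore use the probe

$$\big(|{\uparrow}\rangle|n\rangle+|{\downarrow}\rangle|0\rangle\big)/\sqrt2 .\tag{9}$$

During the dark time, one gate changes $n$ to an adjacent integer. Its timing sets the time average $\bar n$ to any desired value. A final gate maps the two branches onto the qubit. Noise-protected pair states have been used before for fermion pairs in a lattice [16] and for dipolar sensing with two ions [17]. Here the adjustable $\bar n$ also cancels the noise of the contact shift.

An intensity error multiplies all trap frequencies by $v=1+\eta/2$. It thus changes $g$ to $gv^{1/2}$ and $\nu$ to $\nu v^{3/2}$, two effects that the noise model of Ref. [1] omits. The phase between the branches is

$$\varphi=t_d\big[f(v)-\bar n v-\nu v^{3/2}\big],\qquad f(v)=v\,\Delta_0(gv^{1/2}).\tag{10}$$

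Choose $\bar n=f'(1)$, which is close to 2 for weak interactions. The first-order trap noise then cancels and the full signal remains. In the End Matter we prove, for every $g>0$, that $\bar n>0$ and

$$|f(v)-f(1)-\bar n(v-1)|\le0.064\,\eta^2 .\tag{11}$$

Restoring units, the root-mean-square phase error is at most

$$t_d\big(0.064\sqrt3\,\sigma^2\omega_x+0.76\,\sigma|\nu|\big)<t_d\times1.6\ \mathrm{s}^{-1}.$$

Measure at mid-fringe, after locating the fringe with shorter dark times. Each outcome is $\pm1$ and has variance at most one. The slope of the mean outcome with respect to $\nu$ has magnitude $t_d\langle v^{3/2}\cos\delta\varphi\rangle$, where $\delta\varphi$ is the phase error. Since $\cos x\ge1-x^2/2$, this exceeds $0.98\,t_d$ for $t_d\le0.1$ s. Therefore

$$\Delta\nu\le\frac{1}{0.98\,t_d\sqrt{N_aM}} .\tag{12}$$

This is within about 2% of the noiseless quantum limit for independent pairs with signal $\nu\sigma_z/2$.

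We add the dark time to the 0.2 s cycle of Ref. [1]. One second then holds three shots with $t_d=0.1$ s, giving

$$\Delta\nu/2\pi\le0.047\ \mathrm{Hz},$$

an improvement by a factor above 200. Even $t_d=10$ ms gives 0.41 Hz in one second, whereas the original protocol needs minutes to reach sub-Hz resolution. The residual in Eq. (11) shifts the fringe by less than 0.04 Hz. This shift does not depend on the magnetic field direction, so it cancels when two directions are compared.

*Range of validity.—* The gate theorems concern the one-dimensional model and are asymptotic. For the trap of Ref. [1], $T_\epsilon\approx1\,\mu$s, but this is not a gate time. The additive constant contains slow pulses on high levels of the relative ladder. We have not optimized it, and it grows as $\mu$ decreases. We do not claim that our schedules outperform the simulated gates at $\epsilon=0.041$. The sensing result does use the published parameters and holds for any ideal universal gate set. Like the estimate it improves, it omits gate errors, recoil heating, and fast noise, which will limit $t_d$ in practice.

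*Conclusion.—* The weak anharmonicity of a tweezer costs only a logarithmic time in the two-atom module. We have found this cost exactly for the controlled displacement, and to within a factor of four for every other entangling gate. The same module can serve as its own frequency reference, which brings dipolar sensing close to its quantum limit under static intensity noise. Two problems remain open: the optimal coefficient for general gates, and faster control of the relative ladder.

# End Matter

## Harmonic approximation: proof of Lemma 1

Let $\psi_h=U_h\psi$ and define

$$\mathcal A^2=\|\nabla\psi_h\|^2+\kappa^2\|\rho\psi_h\|^2+2g\langle\delta(r)\rangle .$$

This is twice the mean of $H_h$ evaluated with $k=\kappa^2$ and $F=0$. The contact term commutes with functions of position, so

$$\mathcal A\dot{\mathcal A}=(\kappa^2-k)\,\mathrm{Re}\langle RP+rp_r\rangle+F\langle P\rangle .$$

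Because $g>0$, we have $|\mathrm{Re}\langle RP+rp_r\rangle|\le\|\rho\psi_h\|\|\nabla\psi_h\|\le\mathcal A^2/2\kappa$. Also $|\kappa^2-k|\le2\kappa^2$. Hence $|\dot{\mathcal A}|\le\kappa\mathcal A+|F|$, which gives $\mathcal A(t)\le C_\psi e^{\kappa t}$.

Let $J=J_0(\epsilon^{1/3}\rho)$, where $0\le J_0\le1$ is smooth, equals one on $[0,\frac12]$, and vanishes beyond 1. Since $J$ is smooth and even in $r$, it preserves the contact boundary condition. We find

$$(i\partial_t-H)J\psi_h=\nabla J\cdot\nabla\psi_h+\tfrac12(\nabla^2J)\psi_h-\mathcal VJ\psi_h .$$

Each term on the right has norm at most $C\epsilon^{1/3}\mathcal A$, and so does $(1-J)\psi_h$. Duhamel's formula now gives

$$\|(U-U_h)\psi\|\le C\epsilon^{1/3}\Big[\mathcal A(0)+\mathcal A(t)+\int_0^t\mathcal A\,dt'\Big]\le C_\psi\epsilon^{1/3}e^{\kappa t}.$$

The same estimate holds backward in time. ∎

## Control with a harmonic trap: proof of Lemma 2

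*Distinct transition frequencies.* The even eigenstates $|e_l\rangle$ of $h$ have energies $E_l=2z_l+\frac12$. Here $z_l\in(l,l+\frac12)$ solves [18]

$$g=2Q(z)\tan\pi z,\qquad Q(z)=\frac{\Gamma(z+1)}{\Gamma(z+\frac12)} .\tag{13}$$

Equivalently,

$$z_l-\pi^{-1}\operatorname{arccot}\big(2Q(z_l)/g\big)=l .\tag{14}$$

The beta integral gives

$$Q(z)=\frac1{\sqrt\pi}+\frac1{2\sqrt\pi}\int_0^1\frac{1-t^z}{(1-t)^{3/2}}\,dt ,$$

so $Q$ is positive, increasing, and strictly concave on $z\ge0$. On the positive axis, arccot is decreasing and convex. The left side of Eq. (14) is therefore strictly concave in $z_l$, with slope greater than one. Its inverse is strictly convex, with slope less than one.

Thus the gaps $\Delta_l=E_{l+1}-E_l$ increase strictly with $l$ and lie in $(1,2)$. Gaps between nonadjacent levels exceed 2. A drive at frequency $\Delta_l$ is consequently resonant with one relative transition and with no COM transition.

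*Nonzero couplings.* Taking matrix elements of $[h,[h,r^2]]=4r^2+2g\delta(r)-4h$ gives

$$(\Delta_l^2-4)\langle e_l|r^2|e_{l+1}\rangle=2g\,e_l(0)\,e_{l+1}(0),$$

with real eigenfunctions. The right side is nonzero. Indeed, $e_l(0)=0$ and the boundary condition $e_l'(0^+)=g\,e_l(0)$ would force $e_l\equiv0$.

*Averaging with an error bound.* We follow the approach of Ref. [14]. Take $k=1+2\lambda\cos(\Delta_lt+\phi)$. In the interaction picture, the relative Hamiltonian is $\lambda X(t)$, where

$$X(t)=\cos(\Delta_lt+\phi)\,e^{iht}r^2e^{-iht}.$$

Its time average is

$$\bar X=\tfrac12\langle e_l|r^2|e_{l+1}\rangle\big(e^{i\phi}|e_l\rangle\langle e_{l+1}|+\text{h.c.}\big).$$

Let $Z(t)=\int_0^t(X-\bar X)\,dt'$. For fixed $n$, all remaining detunings are nonzero and grow like $E_m$. Hence, uniformly in $t$,

$$|\langle e_m|Z|e_n\rangle|\le C_n|\langle e_m|r^2|e_n\rangle|/E_m ,$$

and $hZ|e_n\rangle$ is uniformly bounded. Integration by parts gives

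$$2\,\mathrm{Re}\langle r^2\psi|h\psi\rangle=\|r\psi'\|^2+\|r^2\psi\|^2-\|\psi\|^2 ,$$

so $\|r^2\psi\|\le C(\|h\psi\|+\|\psi\|)$. Therefore $XZ|e_n\rangle$ is uniformly bounded too.

The state $\psi(t)=e^{-i\lambda t\bar X}|e_n\rangle$ stays within two levels, and

$$(i\partial_t-\lambda X)(1-i\lambda Z)\psi=i\lambda^2(XZ-Z\bar X)\psi .$$

The interaction-picture evolution of $|e_n\rangle$ thus equals $\psi(T)$ up to $O(\lambda+\lambda^2T)$. The same argument applies to the COM, with $\bar X=0$.

By Dirichlet's simultaneous approximation theorem, there are multiples $T_j\to\infty$ of $2\pi$ for which $e^{-ihT_j}\to1$ strongly. Choosing $\lambda_j=\vartheta/T_j$ shows that $1\otimes e^{-i\vartheta\bar X}$ is a strong limit of harmonic propagators. As $l$, $\phi$, and $\vartheta$ vary, these rotations generate $SU(n)$ on the first $n$ levels, for every $n$. The union of these groups is strongly dense in the unitary group. Every $1\otimes B$ is therefore such a limit.

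*Gaussian operations.* Waiting with $k=1$ gives all COM rotations. Free flight with $k=0$ gives shears, whose Euler decompositions contain every amount of squeezing. A constant force $F\ge0$ for half a period, combined with rotations, gives every displacement. Hence every $G$ is produced by a harmonic schedule. Its accompanying relative unitary $B_0$ is corrected by applying $1\otimes BB_0^\dagger$.

*Realization with Gaussian beams.* For a given list of states and tolerance, the harmonic schedule just constructed has a finite duration independent of $\epsilon$. We may keep $k$ bounded below $d$. Put depth $k(t)$ at $\zeta=0$ and depth $\sqrt{2e}\,\epsilon F(t)$ at $\zeta=\frac12$. The second position supplies the force and has zero curvature at the origin. Including noise, the remainder obeys

$$|\mathcal V|\le C\big[\epsilon^2(\rho^3+\rho^4)+|\eta|(\rho+\rho^2)\big].$$

Lemma 1 applies, and the error vanishes as $\epsilon\to0$. ∎

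## The amplified cubic kick: proof of Lemma 3

We use two depth patterns.

*Inverted trap.* Put depth $d/2$ at each of $\zeta=\pm\sqrt3/2$. The pair potential is $-\frac12\kappa^2\rho^2+O(\epsilon^2\rho^4)$.

*Asymmetric trap.* Let $\Omega^2=d/11$. Put depths $\Omega^2(e^{3/2},\,3,\,\sqrt3e^{1/2})$ at $\zeta=(-\frac{\sqrt3}2,\,0,\,\frac12)$. Their sum is below $10.4\,\Omega^2<d$. Differentiating Eq. (2) gives $V'(0)=0$, $V''(0)=\Omega^2$, and $V'''(0)=4\sqrt3\,\epsilon\Omega^2$. The pair potential is

$$\tfrac12\Omega^2\rho^2+\sqrt6\,\epsilon\Omega^2\big(R^3/3+Rr^2\big)+O(\epsilon^2\rho^4).\tag{15}$$

Apply the inverted trap for a time $\tau$, the asymmetric trap for $t_K=(2/\Omega)\arctan(\kappa/\Omega)$, and the inverted trap again for $\tau$. Let $s(t)$ solve $\ddot s=-k(t)s$ with $s(0)=s_0$ and $\dot s(0)=\kappa s_0$.

In the first stage, $s$ grows exponentially to $S=s_0e^{\kappa\tau}$. In the second,

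$$s=S[\cos\Omega t'+(\kappa/\Omega)\sin\Omega t'],\qquad 0\le t'\le t_K,$$

which ends with $s=S$ and $\dot s=-\kappa S$. In the third, $s$ decays exponentially to $s_0$.

Define $\theta(t)=\sqrt6\,\epsilon\Omega^2\int s^3dt'$, integrated over the part of the second stage completed by time $t$. Its final value is a fixed constant times $\epsilon S^3$. Setting this value equal to $\theta$ gives $S\propto\epsilon^{-1/3}$. The total duration is

$$\frac2\kappa\ln\frac S{s_0}+t_K=T_\epsilon+O(1).\tag{16}$$

To bound the error, use the unitary scaling transformation [19]

$$(L(t)\Phi)(R,r)=s^{-1}e^{i\dot s\rho^2/2s}\,\Phi(R/s,r/s),$$

which satisfies

$$\big(i\partial_t+\tfrac12\nabla^2-\tfrac12k\rho^2\big)L=L\big(i\partial_t+\nabla^2/2s^2\big).$$

Take $\Phi_0$ smooth, even in $r$, and compactly supported away from $r=0$. Such states are dense. The trial state

$$\Psi(t)=L(t)K_{\theta(t)}\Phi_0$$

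vanishes near $r=0$, so the contact interaction does not act on it. The time derivative of $K_{\theta(t)}$ cancels the cubic term in Eq. (15) exactly. What remains is the scaled kinetic energy, the quartic remainder, and the noise. The noise term is $O(|\eta|\rho^2)$ because $V'(0)=0$. Thus

$$\|(i\partial_t-H)\Psi\|\le C\big(s^{-2}+\epsilon^2s^4+|\eta|s^2\big),$$

where $C$ depends on $\Phi_0$ and $\theta$ but not on $s_0$ or $\epsilon$.

Along the trajectory, $\int s^{-2}dt\le Cs_0^{-2}$ and $\int s^jdt\le CS^j$ for $j=2,4$. Let $L_+$ and $L_-$ be the initial and final values of $L$. Duhamel's formula gives

$$\|(L_-^\dagger UL_+-K_\theta)\Phi_0\|\le C\big(s_0^{-2}+\epsilon^{2/3}+\epsilon^{-2/3}\sup|\eta|\big).\tag{17}$$

First choose $s_0$ large, and then choose $c$ and $\epsilon$ small. The operators $L_+$ and $L_-^\dagger$ are independent of $\epsilon$ and have the form $G\otimes B$. Lemma 2 implements them in bounded time. Together with Eq. (16), this proves $K_\theta\in\mathcal G_1$. ∎

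## Residual trap noise: proof of Eq. (11)

Put $y=\ln g$ and regard Eq. (13) as defining $y(z)$ on each branch. There $\sin2\pi z>0$, and

$$y'=(\ln Q)'+\frac{2\pi}{\sin2\pi z},\qquad y''=(\ln Q)''-\frac{4\pi^2\cos2\pi z}{\sin^22\pi z}.$$

We have $(\ln Q)'>0$ and

$$|(\ln Q)''|=\sum_{j\ge0}\Big[(z+j+\tfrac12)^{-2}-(z+j+1)^{-2}\Big]\le\frac{\pi^2}3 .$$

Consequently,

$$0<\frac{dz}{dy}\le\frac1{2\pi},\qquad \Big|\frac{d^2z}{dy^2}\Big|=\frac{|y''|}{y'^3}\le\frac1{24\pi}+\frac1{4\pi}=\frac7{24\pi}.$$

Since $\Delta_0=2(z_1-z_0)$, it follows that $|\partial_y\Delta_0|\le1/\pi$ and $|\partial_y^2\Delta_0|\le7/6\pi$. Therefore

$$\bar n=\Delta_0+\tfrac12\partial_y\Delta_0>1-\frac1{2\pi}>0$$

and

$$|f''(v)|=\frac{\big|\frac12\partial_y\Delta_0+\frac14\partial_y^2\Delta_0\big|}{v}\le\frac{19}{24\pi v}.$$

Integrating twice from $v=1$ gives

$$|f(v)-f(1)-\bar n(v-1)|\le\frac{19}{24\pi}\,(v\ln v-v+1)\le\frac{19}{24\pi}(v-1)^2 .$$

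With $v-1=\eta/2$, the right side is at most $0.064\,\eta^2$. ∎
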